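\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[left=2.3cm,right=2.3cm,top=2.3cm,bottom=2.3cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Nm}{Nm}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

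\begin{document}

\title{On the equigeneric deformations of space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane curve singularity with delta invariant $\delta$ deforms to a curve with $\delta$ nodes, and its $\delta$-constant stratum has codimension $\delta$. In this paper we study what survives of these facts in dimension three. We prove that, in any family of parametrizations of a space curve singularity with smooth branches, keeping $\delta$ constant costs at most $\delta$ conditions. We deduce that every singularity with at most six smooth branches deforms to a curve with $\delta$ nodes. This is sharp, since the conclusion fails for a general singularity with seven or more smooth branches. Finally, with no assumption on the branches, we construct deformations with $\delta$ nodes for all space curve singularities of multiplicity at most four.
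\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the following problem: when can a singular curve in a smooth complex threefold be deformed, locally, to a nodal curve without changing its arithmetic and geometric genera? The local contribution to the difference of the two genera is the invariant $\delta$. So we ask whether a reduced germ $(C,0)\subseteq(\CC^3,0)$ is a flat limit of curves with $\delta$ nodes, and how many conditions are needed to keep $\delta$ constant.

For plane curves the answer is classical. The $\delta$-constant stratum of the semiuniversal deformation has codimension $\delta$, and its general point is a curve with $\delta$ nodes \cite{Teissier,DiazHarris,Greuel}. This is the local foundation of the theory of Severi varieties. The corresponding global question on surfaces is studied by Dedieu and Sernesi \cite{DedieuSernesi}.

The planar argument rests on the fact that every deformation of the parametrization preserves $\delta$. In three-space, instead, a general deformation of the parametrization pulls the branches apart, and already a node persists only in codimension one. The expected codimension of the $\delta$-constant locus in a space of parametrizations is therefore $\delta$, while its natural equations are far more numerous. Generic nodality is asserted for non-planar singularities in \cite{Nisse}, but some restriction is necessary. Parameter counts of the kind used by Pinkham \cite{Pinkham} produce families of singular curves that are too large to consist of limits of nodal ones; for excess families of unicuspidal curves, see \cite{CLM}. Such counts give no positive results, because they do not exclude components that are too small. To our knowledge, this possibility has not been ruled out before.

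In this paper, we settle the question of small components for singularities whose branches are smooth, with any number of branches and arbitrary tangencies among them. We prove that every component of the $\delta$-constant locus has codimension at most $\delta$ (Theorem \ref{th:equations}). In particular, the classical estimate $4d-\delta$ for families of $\delta$-nodal curves of degree $d$ in $\PP^3$ holds for all immersed curves (Corollary \ref{cor:global}). We then determine the exact range of the nodal deformation theorem for these singularities. It holds up to six branches (Theorem \ref{th:six}) and fails for every larger number (Theorem \ref{th:seven}).

We view a space curve as a family of finite subschemes of the plane, and a deformation of the curve as such a family over a larger ring of coefficients, with a fixed monomial basis. Branches are added one at a time. The idea that a line meets a space curve in $d$ points in codimension at most $d$ goes back to Gruson and Peskine \cite{GrusonPeskine}, and our induction parallels the construction of flag Hilbert schemes as towers of projectivizations \cite{Haiman,GNR}. The estimate on jets that we combine with it (Proposition \ref{prop:jets}) is related, through \cite{ELM}, to the work of Scala \cite{Scala} on the singularities of isospectral Hilbert schemes. Our proofs do not depend on these results.

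Singular branches require a different argument. We give an explicit nodal deformation of every reduced curve on a surface singularity of type $A$, and this covers all space curves of multiplicity at most four (Theorem \ref{th:typeA} and Corollary \ref{cor:four}). Thus the least multiplicity of a space curve singularity that does not deform to $\delta$ nodes is $5$, $6$ or $7$, and it is $7$ among curves with smooth branches. We leave open the remaining curves of multiplicity $5$ and $6$ with a singular branch, as well as the bound on the codimension for singular branches.

In the last section, we treat curves with many general branches, including seven concurrent lines and a complete intersection of two cubics.

\section{Monomial bases and the $\delta$-invariant}

We begin by expressing $\delta$ in terms of determinants. We work with complex analytic germs and shrink their representatives when needed. Let $(C,0)\subseteq(\CC^3,0)$ be a reduced curve with $r$ branches. Its normalization is a map $\varphi$ from a disjoint union of $r$ discs to $\CC^3$, and
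\[
\delta=\delta(C):=\dim_\CC\widetilde{\OO}/\OO_C,\qquad \widetilde{\OO}=\textstyle\bigoplus_{i=1}^r\CC\{\tau\}.
\]

An \emph{unfolding} of $C$ over a reduced germ $(T,0)$ is a holomorphic family of maps $\varphi_t$, $t\in T$, with $\varphi_0=\varphi$. We choose coordinates $x,y,z$ such that $z$ vanishes identically on no branch, and we set
\[
B:=\OO_{T,0},\qquad \Lambda:=B\{z\},\qquad \widetilde A:=\textstyle\bigoplus_{i=1}^r B\{\tau\}.
\]
The unfolding makes $\widetilde A$ a free $\Lambda$-module of rank $m=\dim_\CC\widetilde\OO/z\widetilde\OO$. We denote by $A\subseteq\widetilde A$ the $\Lambda$-subalgebra generated by $x$ and $y$. For a small disc $D$ in the $z$-line, $C_t$ is the part of the image of $\varphi_t$ lying over $D$, and $\delta(t)$ is the sum of the $\delta$-invariants of its points. Given a set $\cN$ of $m$ monomials in $x,y$, we write $\Delta_\cN\in\Lambda$ for the determinant of their coordinates in a basis of $\widetilde A$.

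We will use the following standard fact.

\begin{lemma}\label{lem:free}
Let $U$ be a square matrix over $\Lambda$ such that $\det U(z,0)$ has finite order $d$. Then the cokernel of $U$ is a free $B$-module of rank $d$.
\end{lemma}
\begin{proof}
Modulo the maximal ideal of $B$, the map $U$ is injective with cokernel of dimension $d$. Hence its cokernel is finite over $B$ by the Weierstrass finiteness theorem, and flat by the local criterion.
\end{proof}

\begin{proposition}\label{prop:bases}
Consider an unfolding of $C$ over $(T,0)$.
\begin{enumerate}[(i)]
\item\label{it:min} The map $\varphi_t$ is the normalization of $C_t$. The sum of the $\delta$-invariants of $C_t$ at the points of the plane $z=\zeta$ is $\min_\cN\ord_\zeta\Delta_\cN(\cdot,t)$. The minimum is attained exactly when $\cN$ is a basis of the algebra of $C_t\cap\{z=\zeta\}$.
\item\label{it:semi} We have $\delta(t)\leq\delta$, and $T^\delta:=\{t\in T\mid\delta(t)=\delta\}$ is an analytic subgerm of $T$.
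\item\label{it:flat} If $T^\delta=T$, then $A$ is $\Lambda$-free on a set of monomials, and it defines a flat family with fibers $C_t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a monomial basis $\cN_0$ of $\OO_C/z\OO_C$ containing $1$. It is a $\CC\{z\}$-basis of $\OO_C$, so that $\Delta_{\cN_0}(z,0)$ has order $\delta$. Therefore $\Delta_{\cN_0}(\cdot,t)$ has exactly $\delta$ zeros in $D$, counted with multiplicity.

\emph{(\ref{it:min})} Since $\Delta_{\cN_0}(\cdot,t)\neq0$, the functions $x,y$ separate the sheets over a general point of $D$, and $\varphi_t$ is generically injective. Over the discrete valuation ring $\CC\{z-\zeta\}$, the algebra of $C_t$ is the lattice spanned by all monomials in the algebra of its normalization. The colength of a lattice is the least order of a maximal minor of a generating set, and by Nakayama's lemma this order is attained as stated.

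\emph{(\ref{it:semi})} The inequality follows from \emph{(\ref{it:min})}. Equality holds if, and only if, $\cN_0$ is a basis over every point of $D$. This means that the finitely many elements of $x\cN_0\cup y\cN_0$ have classes in $\widetilde A/\Lambda\langle\cN_0\rangle$ that vanish at $t$. By Lemma \ref{lem:free}, this quotient is $B$-free, so the condition is analytic.

\emph{(\ref{it:flat})} As $T$ is reduced, these classes are zero. Hence $A=\Lambda\langle\cN_0\rangle$, and this module specializes to the algebra of $C_t$ for every $t$.
\end{proof}

\begin{definition}
We call $T^\delta$ the \emph{$\delta$-constant locus}. We say that $C$ is \emph{nodalizable} if it has an unfolding such that $0$ is in the closure of the set of those $t$ for which $C_t$ has $\delta$ nodes.
\end{definition}

\begin{remark}
By Proposition \ref{prop:bases}, a nodalizable curve is a flat limit of curves with $\delta$ nodes and no other singularities. Conversely, a flat one-parameter family of reduced curves with constant total $\delta$-invariant has a simultaneous normalization \cite{Teissier,ChiangHsiehLipman}, so it comes from an unfolding. Thus the definition captures the problem of the introduction.
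\end{remark}

\section{Equations and dimension of the $\delta$-constant locus}

In this section all the branches of $C$ are smooth. We take the plane $z=0$ transversal to each of them. Then $m=r$ and $\widetilde A=\Lambda^r$, and in any unfolding the $i$-th branch is the graph of a map $p_i=(x_i,y_i)\in\Lambda^2$.

The proof of Proposition \ref{prop:bases} gives $\delta$ equations for each monomial on the border of $\cN_0$. We reduce their number by asking for more, namely that all the curves in a flag of subcurves keep their $\delta$-invariant.

\begin{lemma}\label{lem:oneBranch}
Let $r\geq2$ and write $C=C'\cup L$, where $L$ is the last branch. Set $d:=\delta(C)-\delta(C')$. Consider an unfolding of $C$ whose restriction to $C'$ is $\delta$-constant on the whole of $T$. Then there are $d$ functions on $T$, vanishing at $0$, whose common zeros lie in $T^\delta$.
\end{lemma}
\begin{proof}
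The exact sequence $0\to\OO_{C_t}\to\OO_{C'_t}\oplus\OO_{L_t}\to\OO_{C'_t\cap L_t}\to0$ gives
\[
\delta(t)=\delta(C')+\len(C'_t\cap L_t).
\]
So we need to keep the length of the intersection equal to $d$.

By Proposition \ref{prop:bases}\emph{(\ref{it:flat})}, the algebra $A'$ of the family $C'_t$ is $\Lambda$-free of rank $n=r-1$. The Koszul complex of $\xi=x-x_r$ and $\eta=y-y_r$ on $A'$ has the form $0\to\Lambda^n\to\Lambda^{2n}\to\Lambda^n$. Its last cokernel $A'/(\xi,\eta)$ is a non-zero cyclic $\Lambda$-module. Thus the last map has rank $n-1$ modulo the maximal ideal of $\Lambda$, and we can split off a trivial complex to obtain
\begin{equation}\label{eq:complex}
0\longrightarrow\Lambda^n\xrightarrow{\ M\ }\Lambda^{n+1}\xrightarrow{\ g\ }\Lambda .
\end{equation}
For every $t$, the entries of $g(\cdot,t)$ define $C'_t\cap L_t$ inside $L_t\simeq D$.

Let $H_i$ be the homology of \eqref{eq:complex} at $t=0$. After a general linear change of $\xi,\eta$, the element $\xi$ vanishes identically on no branch of $C'$. Hence $H_2=0$, while $H_1$ and $H_0$ are the kernel and the cokernel of $\eta$ on the finite-dimensional space $\OO_{C'}/(\xi)$. It follows that $\dim H_1=\dim H_0=d$. Since the image of $g(z,0)$ is torsion-free, $H_1$ is the torsion submodule of the cokernel of $M(z,0)$. By the Smith normal form over $\CC\{z\}$, we may then choose bases such that
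\[
M=\begin{pmatrix}U\\ v\end{pmatrix},\qquad \ord\det U(z,0)=d,\qquad v(z,0)=0,
\]
where $U$ is an $n\times n$ matrix and $v$ is a row. Accordingly, we write $g=(g',g'')$ with $g''\in\Lambda$.

By Lemma \ref{lem:free}, the quotient of $\Lambda^n$ by the rows of $U$ is $B$-free of rank $d$. We take as our functions the $d$ coordinates of the class of $v$. They vanish at $0$. If they vanish at $t$, then $v(\cdot,t)=c\,U(\cdot,t)$ for a row $c$ of holomorphic functions of $z$. From $gM=0$ we get $(g'+g''c)U=0$ at $t$, so that $g'=-g''c$. Therefore $C'_t\cap L_t$ is defined by the single function $g''(\cdot,t)$.

For $t=0$, this shows that $g''(z,0)$ has order $d$. Hence $g''(\cdot,t)$ has exactly $d$ zeros in $D$ for every small $t$, and the intersection has length $d$ wherever our functions vanish.
\end{proof}

\begin{theorem}\label{th:equations}
Let $C$ be a space curve singularity with smooth branches, and consider any unfolding of $C$ over $(T,0)$.
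\begin{enumerate}[(i)]
\item\label{it:eq} There are $\delta$ functions on $T$, vanishing at $0$, whose common zeros lie in $T^\delta$.
\item\label{it:dim} If every irreducible component of $T$ has dimension at least $k$, then every irreducible component of $T^\delta$ has dimension at least $k-\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{(\ref{it:eq})} We use induction on $r$, the case $r=1$ being trivial. Write $C=C'\cup L$. There are $\delta(C')$ functions on whose reduced zero set $T'$ the unfolding of $C'$ is $\delta$-constant. We apply Lemma \ref{lem:oneBranch} over $T'$ and lift the resulting $\delta(C)-\delta(C')$ functions to $T$.

\emph{(\ref{it:dim})} Let $t\in T^\delta$. The singular points of $C_t$ have smooth branches, and their $\delta$-invariants add up to $\delta$. Applying \emph{(\ref{it:eq})} to each of them over the germ $(T,t)$, we find $\delta$ functions vanishing at $t$ such that $\delta(t')\geq\delta$ at each of their common zeros $t'$. These zeros lie in $T^\delta$ by Proposition \ref{prop:bases}\emph{(\ref{it:semi})}. Thus $T^\delta$ has dimension at least $k-\delta$ at each of its points. We conclude by choosing a point that lies on only one component.
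\end{proof}

We stress that the functions in \emph{(\ref{it:eq})} depend on the ordering of the branches and need not vanish on the whole of $T^\delta$.

\begin{corollary}\label{cor:global}
Let $V$ be a smooth projective threefold and let $f\colon\Gamma\to V$ be an immersion of a smooth projective curve of genus $g$, birational onto a curve of arithmetic genus $g+\delta$. In the semiuniversal deformation of $f$, with $V$ fixed and $\Gamma$ varying, consider the locus where the image has arithmetic genus $g+\delta$. Each of its components has dimension at least $-K_V\cdot f_*\Gamma-\delta$. For curves of degree $d$ in $\PP^3$, this number is $4d-\delta$.
\end{corollary}
\begin{proof}
If $N_f$ is the normal bundle of $f$, the base is defined by $h^1(N_f)$ equations in a smooth germ of dimension $h^0(N_f)$ \cite[Section 3.4]{Sernesi}. So its components have dimension at least $\chi(N_f)=-K_V\cdot f_*\Gamma$. We now argue as in Theorem \ref{th:equations}\emph{(\ref{it:dim})}, using all the singular points of the image.
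\end{proof}

\section{Curves with at most six smooth branches}

We now show that, up to six branches, every singularity other than a node imposes more than $\delta$ conditions. Let $R_N:=\CC[z]/(z^N)$, regarded as an affine space of dimension $N$. The empty set has infinite codimension.

\begin{lemma}\label{lem:multiaffine}
Let $F\in\CC[[z]][\xi_1,\dots,\xi_n]$ have degree at most one in each variable, and assume that $z$ does not divide $F$. For $0\leq e\leq N$, the locus $\{F\equiv0\bmod z^e\}$ has codimension at least $e$ in $R_N^n$.
\end{lemma}
\begin{proof}
The case $n=0$ is clear. Write $F=F_1\xi_n+F_0$, where $F_0,F_1$ do not involve $\xi_n$, and consider the part of the locus where $\min(\ord F_1,e)=j$. There both $F_1$ and $F_0$ vanish modulo $z^j$. One of these two polynomials is not divisible by $z$, so by induction this imposes at least $j$ conditions on $\xi_1,\dots,\xi_{n-1}$. Once these variables are fixed, $\xi_n$ is determined modulo $z^{e-j}$.
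\end{proof}

\begin{definition}
For $s\geq2$ and $1\leq e\leq N$, we denote by $E(s,e)\subseteq(R_N^2)^s$ the closed set of tuples $(p_1,\dots,p_s)$ such that $p_1(0)=\dots=p_s(0)$ and
\[
\det\big(\mu_j(p_i)\big)\equiv0\bmod z^e\qquad\text{for all monomials }\mu_1,\dots,\mu_s\text{ in }x,y.
\]
\end{definition}

By multilinearity, the congruence then holds for all $\mu_j\in R_N[x,y]$. So $E(s,e)$ is invariant under the affine group of $R_N^2$. By Proposition \ref{prop:bases}\emph{(\ref{it:min})}, it contains the jets of any $s$ graphs that form a singularity with $\delta$-invariant $e$ over $z=0$.

\begin{proposition}\label{prop:jets}
We have $\codim E(2,e)=2e$, and $\codim E(s,e)\geq e+2$ for $3\leq s\leq6$.
\end{proposition}
\begin{proof}
For $s=2$ the condition is $p_1\equiv p_2\bmod z^e$. Let $s\geq3$. By translation invariance, we may compute the codimension in the space where $p_1=0$. A submodule of $R_N^2$ needs at most two generators. By Nakayama's lemma, up to renumbering, we may therefore assume
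\begin{equation}\label{eq:uv}
p_i=u_ip_2+v_ip_3,\qquad u_i,v_i\in R_N,\quad i\geq4.
\end{equation}
The matrix with columns $p_2,p_3$ can be written as $G\cdot\operatorname{diag}(z^a,z^b)\cdot H$, with $G,H$ invertible and $1\leq a\leq b\leq N$. We fix $a$ and $b$.

The matrices of this type have codimension at least $3a+b$. Indeed, their entries are divisible by $z^a$, which gives $4a$ conditions. After dividing by $z^a$, the determinant is divisible by $z^{b-a}$, which gives $b-a$ more by Lemma \ref{lem:multiaffine}. Moreover, for each $i\geq 4$ the solutions $(u_i,v_i)$ of \eqref{eq:uv} form an affine space of dimension $a+b$.

Now fix $p_2,p_3$, lift $G,H$ to $\CC[[z]]$, and use $G$ to change the coordinates $x,y$. Then
\[
p_i=(z^aX_i,z^bY_i),\qquad \begin{pmatrix}X_i\\Y_i\end{pmatrix}=H\begin{pmatrix}u_i\\v_i\end{pmatrix},
\]
where $(u_i,v_i)=(0,0),(1,0),(0,1)$ for $i=1,2,3$. Take as $\mu_1,\dots,\mu_s$ the first $s$ monomials of the list $1,x,y,x^2,xy,y^2$. We have $\det(\mu_j(p_i))=z^W\det(\mu_j(X_i,Y_i))$, with $W$ as follows.
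\[
\begin{array}{c|cccc}
s&3&4&5&6\\ \hline
W&a+b&3a+b&4a+2b&4a+4b\\
3a+b+(s-3)(a+b)-W&2a&a+b&a+b&2a
\end{array}
\]

For $j\geq4$, subtract from $\mu_j(X,Y)$ the affine function of $u,v$ that agrees with it at the first three points. The result $q_j$ vanishes at these points, so it is a $\CC[[z]]$-linear combination of $uv$, $uw$, $vw$, where $w=1-u-v$. The $q_j$ are linearly independent modulo $z$, because so are their quadratic parts. Up to a unit, $\det(\mu_j(X_i,Y_i))$ equals
\[
F=\det\big(q_j(u_i,v_i,w_i)\big)_{4\leq i,j\leq s},
\]
where $F=1$ if $s=3$.

As a polynomial in independent variables $u_i,v_i,w_i$, the determinant $F$ satisfies the hypotheses of Lemma \ref{lem:multiaffine}, and it is homogeneous in each triple. The triples whose sum is a unit form an open subset of $R_N^3$, which is the product of $R_N^\times$ and the set of triples with sum $1$. Hence the condition $z^WF\equiv0\bmod z^e$ has codimension at least $e-W$ in the space of the $(u_i,v_i)$.

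Taking into account the fibers of the parametrization \eqref{eq:uv}, the part of $E(s,e)$ under consideration has codimension at least
\[
(3a+b)+(s-3)(a+b)+(e-W).
\]
By the last row of the table, this is at least $e+2$.
\end{proof}

\begin{theorem}\label{th:six}
Every space curve singularity $C$ with at most six branches, all of them smooth, is nodalizable. More precisely, let $T$ be the base of the unfolding obtained by adding to each $x_i(z)$ and $y_i(z)$ an arbitrary polynomial of degree less than $\delta^2$. Then $T^\delta$ has pure codimension $\delta$ in $T$, and the curves with $\delta$ nodes are dense in it.
\end{theorem}
\begin{proof}
Let $t\in T^\delta$ and assume that $C_t$ has $k$ singular points. To the $j$-th of them we associate its $z$-coordinate $\zeta_j$, the set $S_j$ of graphs through it, and its $\delta$-invariant $e_j$. Then $\sum e_j=\delta$, so that $k\leq\delta$. Moreover $\zeta_j\neq\zeta_l$ whenever $j\neq l$ and $S_j\cap S_l\neq\emptyset$.

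Fix one of the finitely many possible lists $(S_j,e_j)_{j\leq k}$ and set $N=\delta$. On the open subset of $T\times D^k$ defined by the above conditions on the $\zeta_j$, consider the map that records, for every $j$, the classes of the $p_i$, $i\in S_j$, modulo $(z-\zeta_j)^N$. By Hermite interpolation, it is a submersion. The preimage $Z$ of $\prod_jE(|S_j|,e_j)$ therefore satisfies
\[
\dim Z\leq\dim T-\sum_{j=1}^k\big(\codim E(|S_j|,e_j)-1\big)\leq\dim T-\delta .
\]
By Proposition \ref{prop:jets}, the last inequality is strict unless $(|S_j|,e_j)=(2,1)$ for all $j$, i.e.~unless all the singular points are nodes.

The projections of the sets $Z$ cover $T^\delta$, so $\dim T^\delta\leq\dim T-\delta$. The non-nodal curves of $T^\delta$ lie in a countable union of submanifolds of strictly smaller dimension. On the other hand, every component of $T^\delta$ has dimension at least $\dim T-\delta$ by Theorem \ref{th:equations}. Both assertions follow.
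\end{proof}

\section{Curves on surfaces of type $A$}

In this section the branches of $C$ are arbitrary. When $C$ lies on a surface of type $A$, only a few monomial bases can occur, and we can compare their determinants directly.

\begin{theorem}\label{th:typeA}
Assume that the ideal $I_C$ of $C$ contains an element $G$ of order two whose quadratic part has rank at least two. Then $C$ is nodalizable.
\end{theorem}
\begin{proof}
We first choose coordinates. Add to $G$ a general linear combination of generators of $\mm^3I_C$, where $\mm$ is the maximal ideal. The new surface is smooth outside $C$ by Bertini's theorem. It is also smooth along $C\setminus\{0\}$, since being singular at a point of this curve imposes two conditions on the combination. By the splitting lemma, we may assume $G=xy-z^n$ with $n\geq2$.

This equation is preserved by the change of coordinates
\[
(x,y,z)\longmapsto\Big(x,\ y+\frac{(z+cx)^n-z^n}{x},\ z+cx\Big),\qquad c\in\CC,
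\]
and by the symmetric one in $y$. Applying both with general constants, we may assume that $z$ vanishes identically on no branch. The $i$-th branch is then given by
\[
z=\tau^{m_i},\qquad x=\varepsilon_i\tau^{\ell_i},\qquad y=\varepsilon_i^{-1}\tau^{nm_i-\ell_i},
\]
where $\varepsilon_i$ is a unit and $0<\ell_i<nm_i$. Set $\ell=\sum\ell_i$ and $j=\lfloor\ell/n\rfloor$. As $m=\sum m_i$, we have $0\leq j\leq m-1$.

\smallskip

Next we construct the unfolding. Let $\kappa=\prod m_i$ and $f_t(z)=\prod_{k=1}^n(z-kt^\kappa)$. On the $i$-th branch, $f_t(\tau^{m_i})$ is the product of the $nm_i$ factors $\tau-\rho\,t^{\kappa/m_i}$, where $\rho^{m_i}=k$ for some $k\in\{1,\dots,n\}$. We call $k$ the \emph{label} of the factor.

Split $1,\dots,\ell$ into consecutive intervals of lengths $\ell_1,\dots,\ell_r$. On the $i$-th branch, select $\ell_i$ factors whose labels are congruent modulo $n$ to the integers of the $i$-th interval. This is possible because each residue occurs in that interval at most $m_i$ times. The total number $\nu_k$ of selected factors with label $k$ is then $j$ or $j+1$. For polynomials $\gamma=(\gamma_i(\tau))$ of degree at most three, we set
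\[
z=\tau^{m_i},\qquad x=\varepsilon_i\,e^{\gamma_i}\prod(\text{selected factors}),\qquad y=\varepsilon_i^{-1}e^{-\gamma_i}\prod(\text{other factors}).
\]
This is an unfolding of $C$ with parameters $(t,\gamma)$, and it satisfies $xy=f_t(z)$.

\smallskip

We claim that it is $\delta$-constant. For $0\leq h\leq m-1$, let
\[
\cN_h=\{y^h,\dots,y,1,x,\dots,x^{m-1-h}\},\qquad\Delta_h=\Delta_{\cN_h}.
\]
Every $m$-dimensional quotient algebra of $\CC[x,y]/(xy-c)$ has some $\cN_h$ as a basis. For $c\neq0$ this is clear. For $c=0$, start from the basis $1,x,x^2,\dots$ of the subalgebra generated by $x$ and add $y,y^2,\dots$ as long as they remain independent. The resulting span is stable under $x$ and $y$.

Multiplication by $x$ takes $\cN_h$ to $\cN_{h-1}$ with its first $h$ elements multiplied by $f_t$. Hence
\[
\Nm(x)\,\Delta_h=f_t^{\,h}\,\Delta_{h-1},
\]
where the norm $\Nm(x)$ of $x$ over $\Lambda$ is a unit times $\prod_k(z-kt^\kappa)^{\nu_k}$. Thus $\Delta_h/\Delta_{h-1}$ is a unit times $\prod_k(z-kt^\kappa)^{h-\nu_k}$. All the exponents are non-positive for $h\leq j$ and non-negative for $h>j$. So $\Delta_j$ divides every $\Delta_h$. By Proposition \ref{prop:bases}\emph{(\ref{it:min})}, $\delta(t,\gamma)$ is the number of zeros of $\Delta_j$ in $D$, which is constant.

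\smallskip

Finally, fix $t\neq0$. The functions $x$ and $y$ have no common zero on the normalization. Near each point of the curve, either $(z,\log x)$ or $(z,\log y)$ is therefore a system of coordinates on the surface $xy=f_t(z)$, and $\gamma$ changes the second coordinate by $\pm\gamma_i$.

Over $z=0$ the normalization has $r$ points, where $x\neq0$. For general $\gamma$, their images are distinct and $dx\neq0$ at each of them. Over $z\neq0$ the curve is locally a union of graphs. The values and first derivatives of $\gamma$ at two points, or its values at three points, can be prescribed arbitrarily. Hence a tangency or a triple point imposes two conditions on $\gamma$, while the pairs and triples of points with the same $z$ move in dimension one. By Sard's theorem, for almost all $\gamma$ the only singularities are nodes. There are $\delta$ of them, and such parameters $(t,\gamma)$ accumulate at the origin.
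\end{proof}

\begin{corollary}\label{cor:four}
Every reduced space curve singularity of multiplicity at most four is nodalizable.
\end{corollary}
\begin{proof}
If $I_C$ contains an element of order one, we multiply it by a general linear form and apply Theorem \ref{th:typeA}. Otherwise $I_C\subseteq\mm^2$. For general coordinates, the image of $I_C$ in $\CC\{x,y\}$ has colength at most four, so its quadratic parts contain a pencil of binary forms. Such a pencil has a member of rank two, and Theorem \ref{th:typeA} applies to a lift of it.
\end{proof}

\section{Example: curves with seven or more general branches}

We end by showing that the number six in Theorem \ref{th:six} cannot be increased. Asking $r$ graphs to pass through a common point imposes $2r-3$ conditions. Table \ref{tab:lines} compares this number with the $\delta$-invariant of $r$ general concurrent lines.

\begin{table}[ht]
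\[
\begin{array}{c|ccccccc}
r&2&3&4&5&6&7&8\\ \hline
2r-3&1&3&5&7&9&11&13\\
\delta&1&2&4&6&8&11&14
\end{array}
\]
\caption{\label{tab:lines}Codimension and $\delta$-invariant of a general $r$-fold point in three-space.}
\end{table}

Set $N=r(r-1)$, and let $\cP$ be the space of $r$-tuples $p=(p_1,\dots,p_r)$ of pairs of polynomials of degree less than $N$. The tuples whose graphs have a common point form an irreducible constructible set $\cP_0$ of codimension $2r-3$.

\begin{theorem}\label{th:seven}
For every $r\geq7$, the $r$-fold point of a general member of $\cP_0$ is not nodalizable.
\end{theorem}
\begin{proof}
Let $\cV\subseteq\cP$ be the constructible set of tuples whose curve has at least $2r-3$ nodes. If we fix the $z$-coordinates of $2r-3$ nodes and the pairs of graphs through them, we obtain $2(2r-3)$ independent linear conditions, by interpolation. Hence $\dim\cV\leq\dim\cP_0$. In a general $p\in\cP_0$, two graphs meet only at the common point, so $p\notin\cV$. Since $\dim(\overline\cV\setminus\cV)<\dim\cV$, a general $p\in\cP_0$ is not in $\overline\cV$ either.

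Take such a $p$, with the $r$-fold point translated to the origin and the slopes $x_i'(0)$ distinct. The degrees of $r$ distinct monomials in $x,y$ add up to at least $8+3(r-6)$. Using also the monomials $1,x,\dots,x^{r-1}$, we get from Proposition \ref{prop:bases}\emph{(\ref{it:min})}
\[
2r-3\leq3r-10\leq\delta\leq\tbinom r2 .
\]

Suppose that an unfolding $p_i(z,t)$ contains curves with $\delta$ nodes arbitrarily close to $t=0$. Choose $\cN$ such that $\Delta_\cN(z,0)$ has order $\delta$, and let $P$ be the Weierstrass polynomial of $\Delta_\cN$. The nodes of $C_t$ lie over zeros of $P(\cdot,t)$. Replace each $p_i(z,t)$ with its remainder under division by $z^{N-2\delta}P^2$. This does not change the values and first derivatives at those zeros, so the nodes persist. The remainders form a family in $\cP$ equal to $p$ at $t=0$. Therefore $p\in\overline\cV$, a contradiction.
\end{proof}

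\begin{example}
Seven general concurrent lines are not nodalizable. To see this, it is enough to check that a curve $C$ with seven smooth branches $\tau\mapsto\tau v_i+\tau^2w_i+\cdots$ in general directions is isomorphic to the union of its tangent lines.

Forms of any degree at least three take arbitrary values at the $v_i$, so $\OO_C\supseteq\tau^3\widetilde\OO$. The values of the quadratic forms satisfy a single relation $\sum\lambda_iq(v_i)=0$, with all $\lambda_i\neq0$. A reparametrization replaces $w_i$ with $w_i+c_iv_i$, so we may assume $\sum\lambda_iw_i=0$. The terms of order two of the coordinate functions are then values of quadratic forms. Hence $\OO_C$ coincides, inside $\widetilde\OO$, with the local ring of the seven lines.
\end{example}

\begin{example}
Complete intersections need not be nodalizable either. Let $r=9$, and consider the members of $\cP_0$ whose tangent directions are the base points of a general pencil of plane cubics. They have codimension $15+2=17$ in $\cP$. The nine points have Hilbert function $1,3,6,8,9,9,\dots$, so that $\delta=8+6+3+1=18$. The proof of Theorem \ref{th:seven}, with $17$ in place of $2r-3$, shows that a general such singularity $C$ is not nodalizable.

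Since $\mm^4\OO_C=\tau^4\widetilde\OO$, two generators of the pencil are the initial forms of elements $F_1,F_2\in I_C$. The curve $F_1=F_2=0$ is Cohen--Macaulay of multiplicity nine and contains $C$, so it is equal to $C$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ChiangHsiehLipman} H.-J.~Chiang-Hsieh and J.~Lipman, \emph{A numerical criterion for simultaneous normalization}, Duke Math. J. \textbf{133} (2006), 347--390.

\bibitem{CLM} E.~Cotterill, V.~L.~Lima, and R.~V.~Martins, \emph{Severi dimensions for unicuspidal curves}, J. Algebra \textbf{597} (2022).

\bibitem{DedieuSernesi} T.~Dedieu and E.~Sernesi, \emph{Equigeneric and equisingular families of curves on surfaces}, Publ. Mat. \textbf{61} (2017), 175--212.

\bibitem{DiazHarris} S.~Diaz and J.~Harris, \emph{Ideals associated to deformations of singular plane curves}, Trans. Amer. Math. Soc. \textbf{309} (1988), 433--468.

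\bibitem{ELM} L.~Ein, R.~Lazarsfeld, and M.~Musta\c{t}\u{a}, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem{GNR} E.~Gorsky, A.~Negu\c{t}, and J.~Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov--Rozansky homology}, Adv. Math. \textbf{378} (2021).

\bibitem{Greuel} G.-M.~Greuel, \emph{Equisingular and equinormalizable deformations of isolated non-normal singularities}, arXiv:1702.05505.

\bibitem{GrusonPeskine} L.~Gruson and C.~Peskine, \emph{Courbes de l'espace projectif: vari\'et\'es de s\'ecantes}, Enumerative geometry and classical algebraic geometry (Nice, 1981), Progr. Math., vol.~24, Birkh\"auser, 1982, pp.~1--31.

\bibitem{Haiman} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{Nisse} M.~Nisse, \emph{Logarithmic equigeneric smoothing and maximal nodal degenerations}, arXiv:2603.01538.

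\bibitem{Pinkham} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem{Scala} L.~Scala, \emph{Singularities of the isospectral Hilbert scheme}, preprint, 2015.

\bibitem{Sernesi} E.~Sernesi, \emph{Deformations of algebraic schemes}, Grundlehren Math. Wiss., vol.~334, Springer, 2006.

\bibitem{Teissier} B.~Teissier, \emph{R\'esolution simultan\'ee I, II}, S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math., vol.~777, Springer, 1980.

\end{thebibliography}

\end{document}
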